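\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\nind}{\smallskip\noindent}

\title{\bf Radial reduction and classification of the positive solutions of an elliptic equation with mixed absorption-reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the positive solutions of $-\Delta u+u^p-M|\nabla u|^q=0$ for arbitrary $N\geq2$, $p,q>1$ and $M>0$. Near an isolated singularity, every solution differs from an exact radial solution by $O(|x|)$. At infinity, every bounded solution coincides with a radial one up to a factor $1+O(|x|^{-1})$. Both orders are optimal. We deduce the complete classification of isolated singularities and of bounded solutions in exterior domains. We also prove that all the positive solutions in $\R^N\setminus\{0\}$ are radial if and only if $q<p$, and we list them. This settles the conjectures of Bidaut-V\'eron, Garcia-Huidobro and V\'eron on this equation.
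\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 35J62, 35B06, 35B40, 35A21.

\nind{\it Keywords:} elliptic equations, isolated singularities, exterior domains, reflection, radial symmetry, super and sub solutions.

\tableofcontents

\section{Introduction}

This article is concerned with the positive $C^2$ solutions of
\begin{equation}\label{E}
\CL u:=-\Delta u+u^p-M|\nabla u|^q=0
\end{equation}
in a punctured ball, in an exterior domain, or in $\R^N\setminus\{0\}$. Throughout, $N\geq2$, $p>1$, $q>1$ and $M>0$. A nonnegative solution in a domain is positive or identically zero, by the strong maximum principle.

The case $M=0$ goes back to \cite{BV,V1,V2}, and the case $M<0$ is treated in \cite{Ng}. For $M>0$ and $q<p$, Bidaut-V\'eron, Garcia-Huidobro and V\'eron obtained removability results in \cite{BGV0} and a detailed description of the radial solutions in \cite{BGV}. They extended this description to non-radial solutions in part of the range of parameters, and stated several conjectures about the rest. Our first result reduces every local problem to the radial one, for all values of the parameters.

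\begin{theorem}\label{T1}
1- Let $u\in C^2(\overline B_R\setminus\{0\})$ be a positive solution of \eqref{E}, and set
$$L=\max\Big\{\max_{R/2\leq|x|\leq R}|\nabla u|,\ \frac2R\max_{|x|=R}u\Big\}.$$
Then
\begin{equation}\label{lip}
u(x)\leq u(y)+L|x-y|\qquad\text{whenever }0<|y|\leq|x|\leq R,
\end{equation}
and there is a positive radial solution $U$ of \eqref{E} such that
\begin{equation}\label{red0}
|u(x)-U(|x|)|\leq 2L|x|\qquad\text{for }0<|x|<R.
\end{equation}
2- Let $u\in C^2(\R^N\setminus B_R)$ be a positive solution of \eqref{E}, assumed to be bounded if $q\geq p$. There are a positive radial solution $U$, tending to $0$ at infinity, and $d>0$ such that
\begin{equation}\label{redinf}
U(|x|+d)\leq u(x)\leq U(|x|-d)\qquad\text{for }|x|>R+d.
\end{equation}
Moreover $u(x)=U(|x|)\big(1+O(|x|^{-1})\big)$ as $|x|\to\infty$.
\end{theorem}

The error in \eqref{red0} is absolute, however strong the singularity may be. Its order cannot be improved in general, as is shown by a smooth solution with $\nabla u(0)\neq0$. The order in assertion 2 is attained by the translates of any decaying radial solution.

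To state the classification we introduce the critical exponents
$$q_*=\frac{2p}{p+1},\qquad q_c=\frac N{N-1},\qquad p_c=\frac N{N-2}\quad(p_c=\infty\text{ if }N=2),$$
and, with the notation of \cite{BGV},
$$\alpha=\frac2{p-1},\qquad\beta=\frac{2-q}{q-1},\qquad\gamma=\frac q{p-q}\quad(q\neq p),\qquad\kappa=N-2-\beta .$$
The number $q_*-q_c$ has the sign of $p-p_c$, and $\kappa$ has the sign of $q-q_c$. The number $\alpha-\beta$ has the sign of $q-q_*$, and so does $\gamma-\alpha$ if $q<p$.

When $q=q_*$ the equation is invariant under $T_\ell[u](x)=\ell^\alpha u(\ell x)$, and $\omega|x|^{-\alpha}$ is a solution exactly when the constant $\omega>0$ is a root of
$$\CP(s)=s^{p-1}-M\alpha^{q_*}s^{q_*-1}+\alpha(N-2-\alpha).$$
This is a strictly convex function of $s^{q_*-1}$. If $p\leq p_c$ it has one positive root $x_M$, and $\CP'(x_M)>0$. If $p>p_c$, set
$$m^*=(p+1)\Big(\frac{(N-2)p-N}{2p}\Big)^{\frac p{p+1}}.$$
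There is then no positive root if $M<m^*$, and a double root $x_{m^*}$ if $M=m^*$. If $M>m^*$ there are two roots $x_{1,M}<x_{2,M}$, with $\CP'(x_{1,M})<0<\CP'(x_{2,M})$.

Let $r=|x|$, let $\Gamma(r)=r^{2-N}$ if $N\geq3$ and $\Gamma(r)=|\ln r|$ if $N=2$, and put
$$X_M=(M\gamma^q)^{\frac1{p-q}},\qquad x_0=\big(\alpha(\alpha+2-N)\big)^{\frac1{p-1}},\qquad\xi_M=\frac1\beta\Big(\frac\kappa M\Big)^{\frac1{q-1}}.$$
The following table lists six types of behaviour, and the range in which each is {\it admissible} at $0$ and at infinity.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
type & behaviour & admissible at $0$ & admissible at $\infty$\\ \hline
(E) eikonal & $u\sim X_Mr^{-\gamma}$ & $q_*<q<p$ & $q<q_*$\\
(F) Emden-Fowler & $u\sim x_0r^{-\alpha}$ & $q<q_*$, $p<p_c$ & $q>q_*$, $p<p_c$\\
(S) self-similar & $u\sim\omega r^{-\alpha}$, $\omega>0$, $\CP(\omega)=0$ & $q=q_*$ & $q=q_*$\\
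(R) Riccati & see \eqref{typeR} & $q>\max\{q_*,q_c\}$ & $q_c<q<q_*$\\
(W) weak & $u\sim k\Gamma(r)$, $k>0$ & $q<q_c$, $p<p_c$ & $q>q_c$, $p>p_c$\\
(L) logarithmic & see \eqref{typeL0}, \eqref{typeLinf} & $q=q_c$, $p\leq p_c$ & $q>q_c$, $p=p_c$
\end{tabular}
\end{center}
Type (R) means
\begin{equation}\label{typeR}
u\sim\xi_Mr^{-\beta}\ \text{ if }q<2,\qquad u\sim\frac{N-2}M|\ln r|\ \text{ if }q=2,\qquad u-u(0)\sim\xi_Mr^{-\beta}\ \text{ if }q>2.
\end{equation}
In the last case $\xi_M<0<-\beta<1$, so that $u$ is continuous at $0$ and has a cusp there. Type (L) at $0$ means
\begin{equation}\label{typeL0}
u\sim\frac1{N-2}\Big(\frac{N-1}{M|\ln r|}\Big)^{N-1}r^{2-N}\ \text{ if }N\geq3,\qquad u\sim\frac1M\ln|\ln r|\ \text{ if }N=2,
\end{equation}
and type (L) at infinity means
\begin{equation}\label{typeLinf}
u\sim\Big(\frac{(N-2)^2}{2\ln r}\Big)^{\frac{N-2}2}r^{2-N}.
\end{equation}
All the equivalences are uniform with respect to $x/|x|$.

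\begin{theorem}\label{T2}
Let $u$ be a positive solution of \eqref{E} in $B_R\setminus\{0\}$. Either $u$ extends to a $C^2$ solution in $B_R$, or it has at $0$ one of the admissible types. Each admissible type, with any $k$ or $\omega$, is that of a solution in $\R^N\setminus\{0\}$.
\end{theorem}

For non-radial solutions this was known in the removable cases of \cite{BGV0}, and for $N\geq3$, $p<p_c$, $q\leq q_*$ \cite[Theorem 4.9]{BGV}. For $p<p_c$ and $q_*<q<q_c$ it was known with convergence in measure in case (W) \cite[Theorem 4.14]{BGV}. For $q=q_*$ and $p\geq p_c$, only conditional results and convergence along sequences were available when singular solutions exist \cite[Theorems 4.16--4.18]{BGV}. The range $q\geq q_c$, $q>q_*$ was not covered.

\begin{theorem}\label{T3}
Let $u$ be a positive solution of \eqref{E} in $\R^N\setminus B_R$, assumed to be bounded if $q\geq p$. Then $u$ has at infinity one of the admissible types. Each admissible type occurs in some exterior domain.
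\end{theorem}

Section 5 of \cite{BGV} deals with the cases in which a single behaviour is possible, and gives partial results when $q=q_*$, $p>p_c$, $M\geq m^*$. The range $q_c<q<q_*$, where three types coexist, is not treated there.

Next we compare solutions which have the same boundary values. No regularity or starshapedness of the domain is required.

\begin{theorem}\label{T4}
Let $\Omega\subset\R^N$ be an open set containing $0$. Let $u,v$ be positive solutions of \eqref{E} in $\Omega\setminus\{0\}$ such that $u-v$ tends to $0$ at $\partial\Omega$, and at infinity if $\Omega$ is unbounded.

\nind 1- Either $u\leq v$ or $v\leq u$ in $\Omega\setminus\{0\}$.

\nind 2- If $u$ and $v$ have the same behaviour at $0$, and it is of type (E), (F), (W), or (S) with $\CP'(\omega)>0$, then $u=v$.
\end{theorem}

Finally, let $\CG$ be the set of positive solutions of \eqref{E} in $\R^N\setminus\{0\}$. When $q\geq p$, we keep only those which are bounded near infinity.

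\begin{theorem}\label{T5}
Every element of $\CG$ is radial and decreasing. It is determined by its value $c$ at $r=1$; we denote it by $U_c$, and $U_c<U_{c'}$ if $c<c'$.

\nind 1- $\CG$ is empty if and only if either $p\geq p_c$ and $q<q_*$, or $p>p_c$, $q=q_*$ and $M<m^*$. We assume below that $\CG\neq\emptyset$.

\nind 2- If $q\geq p$, then $c$ ranges over $(0,c^*)$ with $c^*=\infty$. If $q<p$, it ranges over a bounded interval $(0,c^*]$. The maximal solution $U_{c^*}$ has at $0$ type (F) if $q<q_*$ and type (E) if $q>q_*$. If $q=q_*$, then $U_{c^*}=c^*r^{-\alpha}$ and $c^*$ is the largest root of $\CP$.

\nind 3- For $c<c^*$, $U_c$ has at $0$ type (W) if $q<q_c$, type (L) if $q=q_c$, and type (R) if $q>q_c$, $q\neq q_*$. In the first case $c\mapsto k$ is an increasing bijection from $(0,c^*)$ onto $(0,\infty)$. In all three cases only one type is admissible at infinity.

\nind 4- In the remaining case $q=q_*>q_c$, $M\geq m^*$, write $x_{1,M}=x_{2,M}=x_{m^*}$ if $M=m^*$. For $c<x_{2,M}$ one has $r^\alpha U_c\to x_{1,M}$ as $r\to0$. At infinity, $U_c$ has type (W) if $c<x_{1,M}$, and $r^\alpha U_c\to x_{2,M}$ if $x_{1,M}<c<x_{2,M}$.
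\end{theorem}

Thus the conclusion of Theorem \ref{T4}-2 fails for every singular type which is not listed there. Boundedness cannot be dropped when $q\geq p$, because non-radial positive entire solutions then exist (see the end of Section 5). Theorem \ref{T5}-3 also removes the restrictions on $p$ and $q$ in the construction of global solutions of Riccati type in \cite[Theorem 3.11]{BGV}.

For $q=q_*$, Theorem \ref{T5} applied to $r^{-\alpha}\omega(x/r)$ gives the following result. When $p>p_c$, it was proved in \cite[Theorem 1.1]{BGV} only for $M$ smaller than an explicit number $\tilde m>m^*$.

\begin{corollary}\label{C}
For every $p>1$ and $M>0$, all the positive solutions of
$$-\Delta'\omega+\alpha(N-2-\alpha)\omega+\omega^p-M\big(\alpha^2\omega^2+|\nabla'\omega|^2\big)^{\frac p{p+1}}=0\quad\text{on }S^{N-1}$$
are constant.
\end{corollary}

Theorems \ref{T2}--\ref{T4} prove the conjectures stated in \cite{BGV} after Theorems 4.6, 4.14, 4.16, 4.17, 4.18 and 5.3. The one following Theorem 4.18 holds with the constant of \eqref{typeL0}.

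\nind{\it Remark.} Our statements differ at three points from the arXiv version of \cite{BGV}, whose numbering we use. First, the constant in \eqref{typeL0} agrees with Lemma 3.5 there, but not with those printed in Theorems 1.4 and 1.7. Next, when $p=p_c$ and $q=q_c$ the behaviour at infinity is (S), and not \eqref{typeLinf} as stated in Theorem 5.1-2; the explicit solution $x_Mr^{2-N}$ already shows this. Finally, for the same exponents the global solution of type (L) is unique only up to $T_\ell$, as stated in Theorem 2.5 there.

\medskip
The proof of Theorem \ref{T1} uses no Harnack inequality and has two ingredients. The first is Aleksandrov's reflection, familiar from \cite{GNN}, to which we add a linear term in the spirit of Kruzhkov's gradient estimates \cite{Kr}. At infinity we use the reflection as it is used for parabolic equations in \cite{AC,Jo}. For $-\Delta u=f(u)$, reflection methods give asymptotic symmetry with a relative error $O(|x|)$, see \cite{CGS} and the recent \cite{DY}.

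The second ingredient is the existence of a radial solution lying between the minimum and the maximum of $u$ on every sphere. This is a separation property of the kind studied in \cite{NP} for two-parameter families of functions, and we prove it by Chebyshev's alternation argument. Comparison with radial solutions from above and from below is the method of \cite{BC} for an equation with a Hardy potential.

Most of the radial behaviours, and many of the radial global solutions, were found in \cite{BGV}. Section 2 gives a short independent derivation of these behaviours, which includes $q\geq p$ and the bounded singularities. Sections 3, 4 and 5 deal respectively with isolated singularities, exterior domains and global solutions. The elementary comparison tools are collected in the Appendix.

\section{The radial case}

\subsection{The slope function}

Let $U$ be a positive radial solution and $V=-U'$. Then
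\begin{equation}\label{ode}
V'=-\frac{N-1}rV+M|V|^q-U^p .
\end{equation}
At a zero of $V$ we have $V'<0$. Hence $V$ vanishes at most once, and it is positive on the left of such a zero and negative on the right. Where $V>0$ we use, as in \cite{BGV}, the variable $t=\ln r$ and the slope $S=rV/U$. With
$$a=r^2U^{p-1}=(r^\alpha U)^{p-1},\qquad b=r^{2-q}U^{q-1}=(r^\beta U)^{q-1},$$
it satisfies
\begin{equation}\label{slope}
S_t=S(S+2-N)+MbS^q-a .
\end{equation}
Suppose that $q\geq p$ and $V>0$ on $(\rho,r_1]$, where $\rho\geq0$. Then $a/b=r^qU^{p-q}$ is bounded on this interval, so $S_t>0$ whenever $S$ exceeds some constant. Consequently
\begin{equation}\label{Sbd}
\text{if }q\geq p,\text{ then }S\text{ is bounded on }(\rho,r_1].
\end{equation}

\subsection{Solutions in an exterior domain}

To avoid blow-up of the gradient we shall twice use the truncated equation
\begin{equation}\label{trunc}
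U''+\frac{N-1}rU'=f(U)-M\min\{|U'|,n\}^q .
\end{equation}
Here $f$ is strictly increasing and globally Lipschitz on $\R$, and equals $s^p$ on a prescribed interval $[0,D]$. All the solutions of \eqref{trunc} are defined on $(0,\infty)$.

\begin{lemma}\label{ext}
For any $R,c>0$ there is a unique radial solution $U$ of \eqref{E} on $[R,\infty)$ with $U(R)=c$ and $U(\infty)=0$. The solutions with data $c$ and $c'$ differ by at most $|c-c'|$. On its maximal interval $(\rho,\infty)$, $U$ is positive and $U'<0$. If $\rho>0$, then $q<p$ and $U(r)\to\infty$ as $r\downarrow\rho$.
\end{lemma}

\begin{proof}
Take $D=c$, and solve \eqref{trunc} with $U(R)=c$ and $U'(R)=-s$. If $s=0$, then $U''(R)>0$ and $U$ has no positive local maximum, so $U(R+n)>0$. As long as $U\leq c$ we have $(r^{N-1}U')'\leq c^pr^{N-1}$, so $U(R+n)<0$ if $s$ is large. Hence some solution $U_n$ vanishes at $R+n$. By Lemma \ref{comp} it is nonnegative and nonincreasing on $[R,R+n]$.

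By Lemma \ref{grad}, $U_n'$ is bounded on compact subsets of $[R,\infty)$, uniformly in $n$. A subsequence therefore converges to a bounded nonnegative solution $U$ of \eqref{E} with $U(R)=c$. It is positive, and tends to $0$ by Lemma \ref{KO}. Uniqueness and the dependence on $c$ follow from Lemma \ref{comp}.

Since $U\to0$, the sign property of $V$ gives $V>0$ on $(\rho,\infty)$. If $\rho>0$ and $U$ were bounded near $\rho$, then $V$ would be bounded by Lemma \ref{grad}, contradicting maximality. So $U\to\infty$ at $\rho$, and \eqref{Sbd} shows that $q<p$.
\end{proof}

\subsection{Estimates near $0$ and at infinity}

\begin{proposition}\label{rad}
Let $U$ be a positive radial solution with $U'<0$, defined either near $0$, or near infinity with $U(\infty)=0$. At the end under consideration, $U$ has an admissible type and $S$ converges to a finite limit $\mu\geq0$. At infinity, $\mu>0$.
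\end{proposition}

\begin{proof}
All limits are taken at the end under consideration.

\nind{\it Step 1: for every real $\nu$, $r^\nu U$ has a limit in $[0,\infty]$.} For $c>0$, the function $\CL(cr^{-\nu})$ is a linear combination of three powers of $r$. So $cr^{-\nu}$ is a supersolution near the end, or a subsolution near the end. By Lemma \ref{comp}, the set $\{U\leq cr^{-\nu}\}$ in the first case, and the set $\{U\geq cr^{-\nu}\}$ in the second, is an interval there. Thus $c$ cannot lie strictly between the lower and upper limits of $r^\nu U$.

It follows that $a$, $b$ and $a/b=r^qU^{p-q}$ have limits in $[0,\infty]$. Hence $(1,a,b)/(1+a+b)$ converges to some $(e_0,e_1,e_2)$ with $e_0+e_1+e_2=1$.

\nind{\it Step 2: $S$ has a finite limit.} Set
$$Q(s)=e_0s(s+2-N)+e_2Ms^q-e_1 .$$
This is a nonzero linear combination of powers, so it has finitely many positive zeros. If $s>0$ and $Q(s)\neq0$, then \eqref{slope} shows that, near the end, $S_t$ has the sign of $Q(s)$ whenever $S=s$. So $S$ eventually stays on one side of $s$. Therefore $S$ has a limit $\mu\in[0,\infty]$.

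Suppose that $\mu=\infty$. At infinity, $U$ then decays faster than any power and $a\to0$. Thus $S_t\geq S^2/2$ for large $t$, and $S$ blows up in finite time, which is impossible. At $0$, $U$ grows faster than any power. This contradicts Lemma \ref{KO} if $q<p$, and \eqref{Sbd} if $q\geq p$.

So $\mu$ is finite and $U=r^{-\mu+o(1)}$. Moreover $Q(\mu)=0$, since otherwise $|S_t|$ would be bounded away from $0$. If $\mu=0$ at infinity, then $a=r^{2+o(1)}$ and $b=r^{2-q+o(1)}$. This gives $e_1=1$ and $Q\equiv-1$, a contradiction.

\nind{\it Step 3: the case $\mu>0$.} Assume first that $a+b\to\infty$. Then $e_0=0$, and $Q(\mu)=0$ gives $r^qU^{p-q}\to M\mu^q$. Hence $q<p$, $\mu=\gamma$ and $r^\gamma U\to X_M$. As $a\to\infty$, we must have $\gamma>\alpha$ at $0$ and $\gamma<\alpha$ at infinity. This is type (E), in its admissible range.

Otherwise $a$ and $b$ have finite limits $\bar a$ and $\bar b$, with
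$$\mu(\mu+2-N)+M\bar b\mu^q=\bar a .$$
\begin{itemize}
\item If $\bar a>0$ and $\bar b>0$, then $\mu=\alpha=\beta$. So $q=q_*$ and $r^\alpha U$ tends to a positive root of $\CP$. This is type (S).
\item If $\bar a>0=\bar b$, then $\mu=\alpha>N-2$ and $r^\alpha U\to x_0$. Since $r^\beta U\to0$, we have $\beta>\alpha$ at $0$ and $\beta<\alpha$ at infinity. This is type (F).
\item If $\bar b>0=\bar a$, then $\mu=\beta>0$ and $M\bar b\beta^{q-1}=\kappa$. So $q_c<q<2$ and $r^\beta U\to\xi_M$. Since $r^\alpha U\to0$, we have $\alpha>\beta$ at $0$ and $\alpha<\beta$ at infinity. This is type (R).
\item If $\bar a=\bar b=0$, then $\mu=N-2$ and $N\geq3$. This case is continued in Step 5.
\end{itemize}
For the remaining cases we set
$$W=r^{N-1}V,\qquad Y=\frac{rU^p}V=\frac aS,\qquad Z=MrV^{q-1}=MbS^{q-1}.$$
Equation \eqref{ode} gives
\begin{equation}\label{WZ}
W_t=(Z-Y)W,\qquad Z_t=(q-1)(Z-Y-\kappa)Z .
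\end{equation}
In the last case of the above list, $Y\to0$ and $Z\to0$.

\nind{\it Step 4: the case $\mu=0$.} Here the end is $0$ and $U=r^{o(1)}$. For fixed $s>0$, we have $Y\leq r^{\frac q{q-1}+o(1)}$ at the points where $Z\geq s$. Thus, if $s\neq\kappa$ and $r$ is small, $Z_t$ has the sign of $s-\kappa$ whenever $Z=s$. Hence $Z$ has a limit $\bar Z\in[0,\infty]$.

If $\bar Z>0$, then $Y\to0$. The value $\bar Z=\infty$ is excluded, because $Z$ would then be increasing in $t$. So \eqref{WZ} forces $\bar Z=\kappa$. Thus $q>q_c$ and $V\sim(\kappa/M)^{\frac1{q-1}}r^{-\frac1{q-1}}$. Since $\mu=0$, integration shows that $q\geq2$ and gives \eqref{typeR}. This is type (R).

If $\bar Z=0$, the inequality $W_t\leq ZW$ gives $W\geq r^{o(1)}$, whereas $W=r^{N-2}SU\leq r^{N-2+o(1)}$. Therefore $N=2$, $W=r^{o(1)}$ and $Y=r^2U^p/W\to0$.

\nind{\it Step 5: the case $\mu=N-2$ with $Y\to0$ and $Z\to0$.} By \eqref{WZ}, $W=r^{o(1)}$. With $\sigma_1=N-(N-1)q$ and $\sigma_2=N-(N-2)p$ we have
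$$Z=Mr^{\sigma_1}W^{q-1},\qquad Y=r^{\sigma_2+o(1)},\qquad\text{and}\qquad Y\sim(N-2)^{-p}r^{\sigma_2}W^{p-1}\ \text{ if }N\geq3 .$$
Hence $\sigma_1,\sigma_2\geq0$ at $0$, and $\sigma_1,\sigma_2\leq0$ at infinity.

If $\sigma_1\sigma_2\neq0$, then $Z-Y$ is integrable in $t$, and $W$ has a positive finite limit. This is type (W).

If $\sigma_1=0$, that is $q=q_c$, then $W\to0$. Moreover $Y=o(Z)$. This is clear if $\sigma_2\neq0$, and if $\sigma_2=0$ it follows from $p=p_c>q$. Thus $W_t\sim MW^q>0$, which is incompatible with $W\to0$ as $t\to+\infty$. As $t\to-\infty$ we obtain $W\sim\big(\frac{N-1}{M|t|}\big)^{N-1}$, and \eqref{typeL0} follows by integration.

If $\sigma_2=0\neq\sigma_1$, then $N\geq3$, $p=p_c$, $W\to0$ and $Z=o(Y)$. Thus $W_t\sim-(N-2)^{-p}W^p<0$, which is incompatible with $W\to0$ as $t\to-\infty$. As $t\to+\infty$ we obtain $W^{1-p}\sim(p-1)(N-2)^{-p}t$. Since $U\sim r^{2-N}W/(N-2)$, this is \eqref{typeLinf}.
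\end{proof}

\section{Isolated singularities of non-radial solutions}

\subsection{The associated radial solution}

\begin{proposition}\label{sand}
Let $u$ be a positive solution of \eqref{E} in $\{R_1<|x|<R_2\}$, where $0\leq R_1<R_2\leq\infty$. There is a radial solution $U$ of \eqref{E} such that
$$\underline u(r):=\min_{|x|=r}u\ \leq\ U(r)\ \leq\ \overline u(r):=\max_{|x|=r}u\qquad\text{for all }r\in(R_1,R_2).$$
\end{proposition}

\begin{proof}
{\it Step 1: the truncated equation.} Fix a nondegenerate compact interval $J\subset(R_1,R_2)$. In \eqref{trunc}, take $D$ and $n$ larger than the maxima of $u$ and $|\nabla u|$ on $\{|x|\in J\}$. On that annulus $u$ solves $\Delta u=f(u)-M\min\{|\nabla u|,n\}^q$, and Lemma \ref{comp} applies to this equation. For a solution $U$ of \eqref{trunc} define
$$\delta(U)=\max_J\,\max\{U-\overline u,\ \underline u-U\}.$$
A bound from above on $\delta(U)$ bounds $U$ on $J$. It then bounds $U'$ at one point of $J$, by the mean value theorem, and so on all of $J$, by \eqref{trunc}. Hence $\delta$ attains its minimum at some solution $U$. We claim that $\delta(U)\leq0$.

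Suppose that $\delta(U)>0$, and consider the disjoint compact sets
$$E^+=\{r\in J:U-\overline u=\delta(U)\},\qquad E^-=\{r\in J:\underline u-U=\delta(U)\}.$$
Between two points of $E^+$ the comparison principle gives $U\geq u$, so no point of $E^-$ lies there. In the same way, no point of $E^+$ lies between two points of $E^-$. Consequently there is $r_0>0$ such that $E^+$ lies strictly on one side of $r_0$ and $E^-$ strictly on the other. If one of the two sets is empty, we take $r_0\notin J$.

Let $U_\eps$ solve \eqref{trunc} with $U_\eps(r_0)=U(r_0)$ and $U_\eps'(r_0)=U'(r_0)+\eps$. Two distinct solutions meet at most once, so $U_\eps-U$ has the sign of $\eps(r-r_0)$. Choose the sign of $\eps$ so that $U_\eps<U$ on a fixed compact neighbourhood of $E^+$ and $U_\eps>U$ on a fixed compact neighbourhood of $E^-$. Outside the first neighbourhood, $U-\overline u$ is bounded by a number smaller than $\delta(U)$. The same holds for $\underline u-U$ outside the second. Since $U_\eps\to U$ uniformly on $J$, we get $\delta(U_\eps)<\delta(U)$ for small $|\eps|$. This is a contradiction, and therefore $\underline u\leq U\leq\overline u$ on $J$.

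\nind{\it Step 2: passage to the limit.} Apply Step 1 to intervals $J_j$ increasing to $(R_1,R_2)$, with truncation levels $n_j\to\infty$. The resulting functions $U_j$ are locally uniformly bounded and satisfy $\Delta U_j\leq U_j^p$ on $J_j$. By Lemma \ref{grad}, their derivatives are locally uniformly bounded. So the truncation is inactive on any given compact set for large $j$, and a subsequence converges in $C^2_{loc}$ to the required solution.
\end{proof}

\subsection{The reflection estimate}

For a unit vector $e$ and $\lambda>0$ we write
$$x^\lambda=x-2(x\cdot e-\lambda)e,\qquad u_\lambda(x)=u(x^\lambda),\qquad z=2\lambda e,\qquad\Sigma_\lambda=\{x\in B_R:x\cdot e>\lambda\}.$$
If $x\cdot e>\lambda$, then $|x^\lambda|<|x|$, and $x^\lambda=0$ only for $x=z$. Conversely, if $|y|<|x|$, then $y=x^\lambda$ and $x\cdot e>\lambda$ for
\begin{equation}\label{plane}
e=\frac{x-y}{|x-y|},\qquad\lambda=\frac{|x|^2-|y|^2}{2|x-y|}\geq\frac{|x|-|y|}2 .
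\end{equation}

\begin{lemma}\label{refl}
Let $u\in C^2(\overline B_R\setminus\{0\})$ be a positive solution, $0<\lambda<R$ and $\Lambda\geq0$. Assume that either $\Lambda=0$, or $\partial_eu\leq\Lambda$ in $\Sigma_\lambda$. Then the function
$$w=u-u_\lambda-2\Lambda(x\cdot e-\lambda)$$
satisfies
\begin{equation}\label{lin}
-\Delta w+gw\leq K|\nabla w|\qquad\text{in }\Sigma_\lambda\setminus\{z\},
\end{equation}
where $K$ is a constant and $g$ is positive and continuous on $\overline\Sigma_\lambda\setminus\{z\}$. Moreover, $w$ is bounded above by the supremum of $w^+$ on $(\partial\Sigma_\lambda\cap\partial B_R)\setminus\{z\}$.
\end{lemma}

\begin{proof}
Set $\zeta=\nabla u-2\Lambda e$. This vector field is bounded on $\Sigma_\lambda$, because $\overline\Sigma_\lambda$ does not contain the origin. By assumption,
$$|\zeta|^2=|\nabla u|^2+4\Lambda(\Lambda-\partial_eu)\geq|\nabla u|^2 .$$
Since $\nabla u_\lambda=\zeta-\nabla w$, convexity gives
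$$|\nabla u_\lambda|^q\geq|\zeta|^q-q|\zeta|^{q-1}|\nabla w|\geq|\nabla u|^q-q|\zeta|^{q-1}|\nabla w| .$$
Thus no bound on $\nabla u_\lambda$ near $z$ is needed. Next, $u^p-u_\lambda^p=g(u-u_\lambda)\geq gw$, where $g=p\int_0^1(su+(1-s)u_\lambda)^{p-1}ds$. Subtracting the equations of $u$ and $u_\lambda$, we obtain \eqref{lin} with $K=Mq\sup_{\Sigma_\lambda}|\zeta|^{q-1}$.

Finally, $w$ vanishes on the flat part of $\partial\Sigma_\lambda$, and it is bounded above because $w\leq u$. The last assertion follows from Lemma \ref{polar} with $h=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}-1]
First we observe that \eqref{lip} holds when $|x|=R$. If $|x-y|\leq R/2$, the segment $[x,y]$ lies in $\{R/2\leq|\cdot|\leq R\}$. If not, then $u(x)\leq LR/2\leq L|x-y|$. Since $|x-x^\lambda|=2(x\cdot e-\lambda)$, the function $w$ of Lemma \ref{refl} therefore satisfies
\begin{equation}\label{bdry}
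w\leq2(L-\Lambda)(x\cdot e-\lambda)\qquad\text{on }(\partial\Sigma_\lambda\cap\partial B_R)\setminus\{z\}.
\end{equation}

We claim that $\partial_eu\leq L$ in $\Sigma_\tau$ for every $\tau\in(0,R)$. Suppose on the contrary that
$$\Lambda:=\max_{\overline\Sigma_\tau}\partial_eu=\partial_eu(\bar x)>L,\qquad\bar x\in\overline\Sigma_\tau.$$
Then $|\bar x|<R$. Take $\lambda=\bar x\cdot e\geq\tau$. Lemma \ref{refl} applies with these $\lambda$ and $\Lambda$, and together with \eqref{bdry} it gives $w\leq0$. By \eqref{bdry} again, $w\not\equiv0$. The set $\Sigma_\lambda\setminus\{z\}$ is connected, so $w<0$ there by \eqref{lin} and the strong maximum principle. The point $\bar x$ lies in the interior of the flat part of $\partial\Sigma_\lambda$, and Hopf's lemma yields $\partial_ew(\bar x)<0$. But $\partial_ew(\bar x)=2\partial_eu(\bar x)-2\Lambda=0$. This proves the claim.

We may now use Lemma \ref{refl} with $\Lambda=L$, for every $e$ and $\lambda$. It gives $u(x)\leq u(x^\lambda)+L|x-x^\lambda|$ in $\Sigma_\lambda\setminus\{z\}$. By \eqref{plane} this is \eqref{lip} for $|y|<|x|$, and the case $|y|=|x|$ follows by continuity. In particular $\overline u(r)-\underline u(r)\leq2Lr$. Hence the solution $U$ of Proposition \ref{sand} satisfies \eqref{red0}.
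\end{proof}

\subsection{Characterization of singular solutions}

\begin{proof}[Proof of Theorem \ref{T2}]
After reducing $R$, let $U$ be given by Theorem \ref{T1}-1. Near $0$, $U'$ has a constant strict sign.

If $U'<0$, then $U$ has an admissible type by Proposition \ref{rad}. For each type, either $U\to\infty$, or $U-U(0)\sim\xi_Mr^{-\beta}$ with $-\beta<1$. The error in \eqref{red0} is negligible in both cases, so $u$ has the same type as $U$.

If $U'>0$, then $U$ is bounded near $0$, and $r^{N-1}U'-Cr^N$ is nonincreasing for some $C>0$. So $r^{N-1}U'$ has a limit in $[0,\infty]$ at $0$. This limit is $0$, because $r^{1-N}$ is not integrable. Hence $0<U'\leq Cr$. By \eqref{red0}, $u$ extends continuously to $0$, with $|u(x)-u(0)|\leq C|x|$.

Let $|y|<R/4$. By Lemma \ref{comp}, the maximum of $|u(\cdot+y)-u|$ on $\overline B_{R/2}$ is attained on $\partial B_{R/2}\cup\{0,-y\}$. On this set the function is at most $C|y|$. So $u$ is Lipschitz near $0$. It then solves \eqref{E} across $0$ in the sense of distributions, with bounded Laplacian, and it is $C^2$ by elliptic regularity \cite{GT}.

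The existence assertion is contained in Theorem \ref{T5}, whose proof does not use it.
\end{proof}

\subsection{Ordering and uniqueness}

\begin{proof}[Proof of Theorem \ref{T4}]
1- Let $U$ and $\tilde U$ be the radial solutions associated with $u$ and $v$ by Theorem \ref{T1}-1. They coincide or meet at most once, so we may assume that $U\geq\tilde U$ near $0$. By \eqref{red0}, $\limsup_{x\to0}(v-u)\leq0$. As $v-u$ has no positive local maximum, $v\leq u$.

\nind 2- By assertion 1, it is enough to prove that $u\leq v$.

\nind{\it Types (E), (F) and (S).} Here $U\sim\tilde U\sim Cr^{-\mu}$ with $\mu>0$, and $U'\sim\tilde U'\sim-\mu U/r$ by Proposition \ref{rad}. By the mean value theorem, $\varphi=U-\tilde U$ satisfies
$$\CM\varphi:=-\Delta\varphi+h\varphi'+g\varphi=0,\qquad\text{where}\quad r^2g\sim pa,\quad rh\sim qM\mu^{q-1}b .$$
In the three cases $1+b=O(a)$. The relation $Q(\mu)=0$ of Proposition \ref{rad} then reads $\mu(\mu+2-N)=a-M\mu^qb+o(a)$. Therefore
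$$r^{\mu+2}\CM(r^{-\mu})=-\mu(\mu+2-N)+r^2g-\mu rh=(p-1)a-(q-1)M\mu^qb+o(a).$$
After division by $a$, the right-hand side tends to $p-q$ for type (E), to $p-1$ for type (F), and to $\omega^{2-p}\CP'(\omega)$ for type (S). These numbers are positive, so $\CM(r^{-\mu})\geq0$ near $0$. Also
$$r^{2-\nu}\CM(r^\nu)\geq r^2g-\nu(\nu+N-2)\geq0$$
near $0$, provided $\nu>0$ is small.

Since $\varphi=o(r^{-\mu})$ and $g>0$, the maximum principle gives $\varphi\leq\eps r^{-\mu}+Cr^\nu$ near $0$. Neither $C$ nor the neighbourhood depends on $\eps>0$. Letting $\eps\to0$ and using \eqref{red0}, we obtain $\limsup_{x\to0}(u-v)\leq0$. Hence $u\leq v$.

\nind{\it Type (W).} Here $p<p_c$ and $q<q_c\leq2$, so that $r^2\Gamma^{p-1}$ and $r^{2-q}\Gamma^{q-1}$ tend to $0$. The functions $\hat u(y)=u(ry)/\Gamma(r)$ are uniformly bounded on $\{\frac12<|y|<2\}$, and they satisfy $|\Delta\hat u|\leq C(1+|\nabla\hat u|^2)$. The interior gradient estimate for this inequality \cite[Chapter 4]{LU} gives $|\nabla u|\leq C\Gamma(r)/r$ in a small punctured ball $B_\rho\setminus\{0\}$. By convexity, $w=u-v$ satisfies there
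$$-\Delta w+u^p-v^p\leq Mq|\nabla u|^{q-1}|\nabla w|\leq h(r)|\nabla w|,\qquad h(r)=C\big(\Gamma(r)/r\big)^{q-1}.$$
The function $h$ is integrable because $q<q_c$, and $w=o(\Gamma)$. Lemma \ref{polar} gives $w\leq\max_{\partial B_\rho}w^+$ in $B_\rho\setminus\{0\}$. If $w$ were positive somewhere, it would therefore attain a positive maximum in $\Omega\setminus\{0\}$. This contradicts Lemma \ref{comp}.
\end{proof}

\section{Behaviour at infinity of non-radial solutions}

\begin{proof}[Proof of Theorem \ref{T1}-2]
By Lemma \ref{KO}, $u$ tends to $0$ at infinity. Choose $R'>R$ such that $u(x)<\min_{\partial B_R}u$ for $|x|\geq R'$, and set $d=R+R'$. For a unit vector $e$ and $\lambda\geq d/2$, consider $u-u_\lambda$ in the set
$$\{x:x\cdot e>\lambda\}\setminus\overline B_R(2\lambda e).$$
This function vanishes on the hyperplane and tends to $0$ at infinity. It is negative on $\partial B_R(2\lambda e)$, since $|x|\geq2\lambda-R\geq R'$ there. So it is nonpositive, by Lemma \ref{comp}. In view of \eqref{plane},
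$$u(x)\leq u(y)\qquad\text{whenever }|y|\geq R\text{ and }|x|\geq|y|+d .$$
Hence $\overline u(|x|+d)\leq u(x)\leq\underline u(|x|-d)$, and the solution $U$ of Proposition \ref{sand} satisfies \eqref{redinf}.

Since $U$ tends to $0$, we have $U'<0$. By Proposition \ref{rad}, $-rU'/U\to\mu\in(0,\infty)$. Therefore $U(r\pm d)=U(r)(1+O(r^{-1}))$. The fact that $\mu>0$ also shows that this order is attained by the translates of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The first assertion follows from Theorem \ref{T1}-2 and Proposition \ref{rad}. We turn to existence. If $q>q_*$ or $q\leq q_c$, a single type is admissible, and the solutions of Lemma \ref{ext} have it. Type (S) is always realized by the explicit solutions.

Let $q_c<q\leq q_*$. Then $\gamma\leq\alpha\leq\beta<N-2$. For $\nu\in(\beta,N-2)$,
$$\CL(r^{-\nu})\geq\nu(N-2-\nu)r^{-\nu-2}-M\nu^qr^{-(\nu+1)q}\geq0\qquad\text{on }[R,\infty),$$
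provided $R$ is large. Denote by $U^c$ the solution of Lemma \ref{ext} with $U^c(R)=c$. If $U^c<r^{-\nu}$ at some point of $[R,\infty)$, then $U^c\leq r^{-\nu}$ beyond that point, and $U^c$ has type (W). Conversely, a solution of type (W) is eventually smaller than $r^{-\nu}$. Hence the set of those $c$ for which $U^c$ has type (W) is open and nonempty.

Suppose moreover that $q<q_*$. We have
\begin{equation}\label{eik}
\CL\big(\tfrac12X_Mr^{-\gamma}\big)=-(2^{-q}-2^{-p})X_M^p\,r^{-\gamma p}+O(r^{-\gamma-2}).
\end{equation}
This is negative for large $r$, because $\gamma<\alpha$. After increasing $R$, the same argument shows that the set of those $c$ for which $U^c$ has type (E) is open and nonempty. These two disjoint open sets cannot cover $(0,\infty)$. Any remaining value of $c$ gives type (R).
\end{proof}

\section{Global solutions}

\begin{proof}[Proof of Theorem \ref{T5}]
{\it Step 1: symmetry.} Let $u\in\CG$. It tends to $0$ at infinity by Lemma \ref{KO}. Lemma \ref{refl} with $\Lambda=0$ gives $u-u_\lambda\leq\max_{\partial B_R}u$ in $\Sigma_\lambda\setminus\{z\}$, for every $R>\lambda$. Letting $R\to\infty$ and using \eqref{plane}, we find that $u(x)\leq u(y)$ whenever $0<|y|<|x|$. By continuity, $u$ is radial.

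\nind{\it Step 2: parametrization.} Let $U_c$ be the solution of Lemma \ref{ext} with $U_c(1)=c$, defined on its maximal interval $(\rho_c,\infty)$. By Step 1, $\CG=\{U_c:\rho_c=0\}$. Two of these solutions which agree at one point agree beyond it, and hence everywhere. So $U_c<U_{c'}$ on their common interval if $c<c'$.

If $q\geq p$, then $\rho_c=0$ for all $c$. Let $q<p$. Since $\rho_c>0$ implies blow-up, $\rho_{c'}=0$ implies $\rho_c=0$ for all $c<c'$. By Lemmas \ref{KO} and \ref{grad}, $\CG$ is locally uniformly bounded and $\CG\cup\{0\}$ is compact in $C^2_{loc}(0,\infty)$. Thus $\{c:\rho_c=0\}$ is empty or is a bounded interval $(0,c^*]$.

By Proposition \ref{rad}, every element of $\CG$ has an admissible type at $0$. In the two cases of assertion 1 there is no such type, so $\CG=\emptyset$.

\nind{\it Step 3: the maximal solution.} Let $q<p$ and exclude these two cases. If $q=q_*$, then $\CG$ contains $\omega r^{-\alpha}$ for each positive root $\omega$ of $\CP$. As $\CG$ is invariant under $T_\ell$, so is its maximal element. Therefore $U_{c^*}=c^*r^{-\alpha}$, where $c^*$ is the largest root.

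If $q<q_*$, then $p<p_c$ and we set $\phi=x_0r^{-\alpha}$. If $q>q_*$, we set $\phi=\frac12X_Mr^{-\gamma}$. In both cases $\phi$ is a subsolution on some interval $(0,r_1]$; in the second case this follows from \eqref{eik} and $\gamma>\alpha$. Then $\psi=\phi-\phi(r_1)$ is a subsolution too.

Let $r_0<r_1$, and let $U$ be a solution given by Lemma \ref{ext} with $0<U(r_0)<\psi(r_0)$. If we had $U\geq\psi$ at some $r<r_0$, comparison on $[r,r_1]$ would give $U(r_0)\geq\psi(r_0)$. So $U<\psi$ on the left of $r_0$. Thus $U$ does not blow up, and $U\in\CG$. This shows that $\CG\neq\emptyset$ and that $U_{c^*}\geq\psi$ on $(0,r_1)$. Every other admissible type is $o(\phi)$, so $U_{c^*}$ has type (F) in the first case and type (E) in the second. Assertions 1 and 2 are proved.

\nind{\it Step 4: the other solutions.} In the cases of assertion 3, the table shows that only one type is admissible at infinity. At $0$, the admissible types are the one named in the assertion and, if $q<p$, that of $U_{c^*}$. By Theorem \ref{T4}-2 with $\Omega=\R^N$, the latter is shared by no other element of $\CG$. This determines the type of $U_c$ for $c<c^*$.

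Let $q<q_c$, so that $p<p_c$. The map $c\mapsto k$ is nondecreasing, and it is injective by Theorem \ref{T4}-2. To prove that it is onto, fix $k>0$. Put $W_0=(N-2)k$ if $N\geq3$, and $W_0=k$ if $N=2$. The functions $s^{-(N-1)(q-1)}$ and $s^{N-1}\Gamma^p(s)$ are integrable at $0$. For small $r_1$, the contraction principle in $\{W\in C[0,r_1]:|W-W_0|\leq W_0/2\}$ therefore solves
$$W(r)=W_0+\int_0^r\big(Ms^{-(N-1)(q-1)}W^q-s^{N-1}U^p\big)ds,\qquad U(r)=\int_r^{r_1}s^{1-N}W\,ds .$$
The function $U$ is a solution of \eqref{E} on $(0,r_1]$, with $U\sim k\Gamma$ and $U(r_1)=0$.

Let $\chi$ be a smooth cut-off function, equal to $1$ near $0$ and supported in $[0,r_1)$. For large $C$, the function $\chi U+C$ is a supersolution on $(0,\infty)$. For small $\eps$, let $G_\eps$ be the solution of Lemma \ref{ext} with $G_\eps(\eps)=U(\eps)$. By comparison, $G_\eps\geq U$ on $[\eps,r_1]$ and $G_\eps\leq\chi U+C$ on $[\eps,\infty)$. By Lemma \ref{grad}, along a sequence $\eps\to0$ these functions converge to an element of $\CG$ which is equivalent to $k\Gamma$ at $0$. This completes assertion 3.

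\nind{\it Step 5: the case $q=q_*>q_c$.} Only type (S) is admissible at $0$. By Theorem \ref{T4}-2, $r^\alpha U_c\to x_{1,M}$ as $r\to0$ for every $c<x_{2,M}$. Suppose also that $c\neq x_{1,M}$, so that $U_c$ is not self-similar.

The function $r\mapsto r^\alpha U_c(r)=T_r[U_c](1)$ is then injective. Indeed, if it took the same value at $r\neq r'$, Step 2 would give $T_r[U_c]=T_{r'}[U_c]$. The function would be periodic in $\ln r$ and would have a limit at $0$, so it would be constant. It is therefore strictly monotone. It equals $c$ at $r=1$ and tends to $x_{1,M}$ at $0$. By Proposition \ref{rad}, its limit at infinity is $0$, with type (W), if $c<x_{1,M}$, and it is $x_{2,M}$ if $c>x_{1,M}$.
\end{proof}

\noindent{\it Remark.} When $q\geq p$, symmetry fails for unbounded solutions. Let $v$ be the even solution of $v''=v^p-M|v'|^q$ with $v(0)=1$ and $v'(0)=0$. At a first positive zero of $v''$ we would have $v'''=pv^{p-1}v'>0$, which is impossible. So $v''>0$, and $0\leq v'\leq M^{-1/q}v^{p/q}$ on the positive half-line. As $p/q\leq1$, $v$ is defined on all of $\R$. Then $u(x)=v(x_1)$ is a non-radial positive solution in $\R^N$.

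\appendix
\section{Appendix}

\subsection{Comparison principles}

We read $s^p$ as $|s|^{p-1}s$ when $s<0$. Adding a positive constant to a supersolution gives a supersolution, and subtracting one from a subsolution gives a subsolution.

\begin{lemma}\label{comp}
If $v,w$ are $C^2$ and $\CL v\leq0\leq\CL w$ in an open set, then $v-w$ has no positive local maximum there. Two distinct radial solutions agree at one radius at most. The same statements hold for the truncated equation.
\end{lemma}

\begin{proof}
At a positive local maximum we would have $\nabla v=\nabla w$, $\Delta(v-w)\leq0$ and $v^p>w^p$, so that $\CL v>\CL w$. Two radial solutions which agree at two radii therefore agree in between, and then everywhere by the Cauchy-Lipschitz theorem. For \eqref{trunc}, use that $f$ is strictly increasing.
\end{proof}

\begin{lemma}\label{polar}
Let $G\subset B_\rho(z)$ be open, and let $h\geq0$ be continuous and integrable on $(0,\rho)$. Let $w\in C^2(G\setminus\{z\})\cap C(\overline G\setminus\{z\})$ satisfy
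$$-\Delta w<h(|x-z|)\,|\nabla w|\qquad\text{wherever }w>0 .$$
If $z\in\overline G$, assume also that $w^+=o(\Gamma(|x-z|))$ as $x\to z$. Then $w\leq\sup_{\partial G\setminus\{z\}}w^+$.
\end{lemma}

\begin{proof}
The function
$$\Psi(x)=\int_{|x-z|}^\rho s^{1-N}\exp\Big(\int_0^sh\Big)ds$$
is nonnegative, is comparable to $\Gamma(|x-z|)$ near $z$, and satisfies $-\Delta\Psi=h|\nabla\Psi|$. If the conclusion failed, then for small $\eps>0$ the function $w-\eps\Psi$ would have a positive maximum at a point of $G\setminus\{z\}$. At that point $w>0$ and $-\Delta w\geq\eps h|\nabla\Psi|=h|\nabla w|$, a contradiction.
\end{proof}

\subsection{The a priori estimates}

The first assertion below is the Keller-Osserman type estimate of \cite{BGV0,BGV}.

\begin{lemma}\label{KO}
If $q<p$ and $u$ is a positive solution in $B_\rho(\bar x)$, then
$$u(\bar x)\leq C(\rho^{-\alpha}+\rho^{-\gamma}),\qquad C=C(N,p,q,M).$$
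A positive solution in an exterior domain tends to $0$ at infinity if $q<p$, or if it is bounded.
\end{lemma}

\begin{proof}
Let $\theta=1-|x-\bar x|^2/\rho^2$ and $\nu=\max\{\alpha,\gamma\}$. Then $\nu p\geq\nu+2$ and $\nu p\geq(\nu+1)q$. Hence
$$\CL(K\theta^{-\nu})\geq\theta^{-\nu p}\big(K^p-C'K\rho^{-2}-C'K^q\rho^{-q}\big)\geq0$$
for $K=C(\rho^{-\alpha}+\rho^{-\gamma})$ with $C$ large. Comparison gives the estimate, and with it the decay when $q<p$.

If $u\leq D$ and $\eps>0$, then $\eps+D|x-\bar x|^2/\rho^2$ is a supersolution in $B_\rho(\bar x)$ for large $\rho$, and it dominates $u$ on the boundary. So $u(\bar x)\leq\eps$ when $|\bar x|$ is large.
\end{proof}

\begin{lemma}\label{grad}
Let $0<r_1<r_2<r_3<r_4$, and let $U$ be a radial function with $0\leq U\leq D$ and $\Delta U\leq D^p$ on $(r_1,r_4)$. Then $U'\geq-C$ on $(r_1,r_3]$ and $U'\leq C$ on $[r_2,r_4)$, where $C$ depends only on $N$, $p$, $D$ and the $r_i$.
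\end{lemma}

\begin{proof}
The function $r^{N-1}U'-D^pr^N/N$ is nonincreasing. By the mean value theorem, $|U'|\leq D/(r_2-r_1)$ at some point of $(r_1,r_2)$, and $|U'|\leq D/(r_4-r_3)$ at some point of $(r_3,r_4)$. The two bounds follow.
\end{proof}

\end{document}
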